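\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ez}{\epsilon}
\newcommand{\Fb}{\bar F}
\newcommand{\K}{\mathcal K}
\newcommand{\Hn}{\mathcal H_n}

\begin{document}

\begin{center}
{\Large\textbf{Large deviation rates for sums indexed by a Galton--Watson process: arbitrary summands and the full stable domain}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z$ be a supercritical Galton--Watson process in the Schr\"oder case and let $S$ be an independent random walk. We find the order of $P(S_{Z_n}/Z_n\ge\ez)$ for every law of the summands, every real $\ez$ and every $n$, with constants depending only on the offspring law. We also show that its exact asymptotics are determined by the right tail of a summand and by any approximation of $S_k$ in Kolmogorov distance. In the domain of attraction of an $\alpha$-stable law, $0<\alpha<2$, this gives an explicit equivalent, uniformly in $\ez\in\mathbb R$, with no further condition on the tails. The only moment assumption on $Z_1$ is a finite mean. As an application we obtain the exact rate for the Lotka--Nagaev estimator.
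\end{abstract}

\noindent\textit{Key words and phrases.} Galton--Watson process, large deviation, stable law, one big jump, Seneta--Heyde norming, Lotka--Nagaev estimator.

\smallskip
\noindent\textit{AMS 2020 subject classifications.} 60J80, 60F10, 60G50.

\section{Introduction and Main Results}

\subsection{Motivation}

Throughout, $(Z_n)_{n\ge0}$ is a Galton--Watson process started from one individual. Its offspring law $(p_k)$ and offspring mean $m$ satisfy
\begin{equation}\label{standing}
p_0=0,\qquad 0<p_1<1,\qquad m<\infty .
\end{equation}
Let $X,X_1,X_2,\dots$ be i.i.d.\ real random variables, independent of $Z$, and put $S_k=X_1+\dots+X_k$. We study
\[
P_n(\ez)=P(S_{Z_n}/Z_n\ge\ez)=E[\rho_{Z_n}],\qquad\text{where }\rho_k=P(S_k\ge\ez k).
\]
When $X$ is distributed as $Z_1-m$, the ratio $S_{Z_n}/Z_n$ has the law of the error $Z_{n+1}/Z_n-m$ of the Lotka--Nagaev estimator \cite{Na67}.

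For this estimator and fixed $\ez$, Athreya \cite{A94} obtained the rate $p_1^n$ under moment conditions. Ney and Vidyashankar \cite{NV03} treated power tails by means of harmonic moments. Fleischmann and Wachtel \cite{FW08} studied $P_n(\ez_n)$ for $\ez_n\to0$ and summands of finite variance. They identified two competing mechanisms: either $Z_n$ is unusually small and the walk behaves normally, or $Z_n$ is typical and one summand is large. They assumed $E[Z_1\log Z_1]<\infty$ and conjectured that this is unnecessary \cite[Remark 11(c)]{FW08}.

The closest work to ours is that of He \cite{He16}, who treated summands attracted to a stable law. His theorems require $E[Z_1\log Z_1]<\infty$, a regularly varying right tail, strict stability of the limit, and further conditions on the tails and the norming (his Assumption B). In several regimes they give upper and lower bounds instead of an equivalent. They also leave out $\ez_n\to0$ when the limit law has positive jumps. For related results in other branching models, see \cite{GLM17,GMPV26}.

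We assume only \eqref{standing}, and we begin with no condition on $X$ at all. For a single $k$, Hahn and Klass \cite{HK97} bounded $\rho_k$ for arbitrary summands by one function from above and by its square from below, and showed that both bounds can be attained. Our point is that much more is true after averaging over $Z_n$. The truncated mean of $Z_n$ is a doubling function, uniformly in $n$, so changing $k$ by a constant factor costs only a constant. Up to such changes, $\rho_k$ is comparable to one explicit function. This comparison is strong enough to show that every mechanism other than the two above is negligible.

Several tools are borrowed. The truncation is of Fuk--Nagaev type \cite{Na79,HK97}, and the lower bound uses the iteration of Hoffmann-J{\o}rgensen \cite{HJ74} and a maximal inequality of Montgomery-Smith \cite{MS93}. Weighted series of deviation probabilities for general walks were studied in \cite{KM96,Pr02}. The splitting of the range of $Z_n$ in the proof of Theorem \ref{closed} follows \cite{FW08,He16}.

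Section \ref{secBA} fixes the notation and Section \ref{secMR} states the results. Section \ref{secPre} contains separate estimates for the walk and for the branching process, which are combined in Section \ref{secPro}. The positive constants $C,c,D$ depend only on the offspring law, except in Lemma \ref{harm} and Sections \ref{secSt}--\ref{secCo}, where they may also depend on the law of $X$.

\subsection{Basic Assumptions}\label{secBA}

Let $f$ be the offspring generating function and $f_n$ its $n$th iterate. Define $\gamma>0$ by $p_1=m^{-\gamma}$, and define $c_n$ by $f_n(e^{-1/c_n})=e^{-1}$. We use the following classical facts; see \cite{AH83,AN72} and \cite[Section 1]{FW07}.
\begin{itemize}
\item $p_1^{-n}P(Z_n=k)$ increases to a limit $q_k$. The series $Q(s)=\sum_k q_ks^k$ converges on $[0,1)$, and $Q(f(s))=p_1Q(s)$.
\item $c_0=1$, $1<c_{n+1}/c_n\le m$ and $c_{n+1}/c_n\to m$. If $E[Z_1\log Z_1]<\infty$, then $c_n/m^n$ has a positive limit.
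\item (Seneta--Heyde) $Z_n/c_n\to W$ almost surely. The variable $W$ is positive and has a positive continuous density on $(0,\infty)$. Its Laplace transform $\phi$ satisfies $\phi(m\lambda)=f(\phi(\lambda))$.
\end{itemize}
With independent copies $W_i$ of $W$, put $\nu=\sum_kq_kP(W_1+\dots+W_k\in\cdot)$. Write $\Fb(x)=P(X>x)$. The following assumption is used only in Theorems \ref{stable} and \ref{closed}.

\medskip
\noindent\textbf{Assumption S.} $X$ is in the domain of attraction of an $\alpha$-stable law, $0<\alpha<2$, and $EX=0$ if $\alpha>1$.

\medskip
Centring $X$ only shifts $\ez$. Under Assumption S the limit $p_+=\lim_{x\to\infty}\Fb(x)/P(|X|>x)$ exists. There is a continuous increasing function $b:[1,\infty)\to(0,\infty)$, regularly varying of index $1/\alpha$, with $xP(|X|>b(x))\to1$. Put $a(x)=0$ if $\alpha\ne1$. If $\alpha=1$, put
\[
a(x)=x\mu(b(x)),\qquad\text{where }\mu(y)=E[(X\wedge y)\vee(-y)].
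\]
Then $(S_k-a(k))/b(k)$ converges in law to an $\alpha$-stable variable $U$, which we take independent of $X$ and $Z$. We have $P(U\ge z)=O(z^{-\alpha})$, and this tail decays faster than any power if $p_+=0$. If $\alpha<1$ and $p_+=0$, then $U<0$ and $|U|$ has all negative moments. In every other case $U$ is unbounded above. See \cite{F71,ST94}.

\subsection{Main Results}\label{secMR}

We start with the order of $P_n(\ez)$. Put $Y=X-\ez$ and, for $x>0$ and $t\ge1$,
\[
\varphi(x)=E\,e^{(Y\wedge x)/x},\qquad x_t=\sup\{x>0:\varphi(x)\le e^{-1/t}\},
\]
with $\sup\emptyset=0$. Define
\[
H(t)=\begin{cases}\min\{1,\;tP(Y>x_t)\},&x_t>0,\\ 1,&x_t=0.\end{cases}
\]

\begin{theorem}\label{order}
For every law of $X$, every $\ez\in\mathbb R$ and every $n\ge0$,
\[
C^{-1}\Hn\le P_n(\ez)\le C\Hn,\qquad\text{where }\Hn=p_1^nP(X\ge\ez)+E[H(Z_n)].
\]
If $E[Z_1\log Z_1]<\infty$, then $E[H(Z_n)]$ may be replaced by $\sum_{j=0}^np_1^{n-j}H(m^j)$.
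\end{theorem}

The next theorem turns an approximation of $S_k$ with small \emph{absolute} error into an approximation of $P_n(\ez)$ with small \emph{relative} error. Again $X$ is arbitrary.

\begin{theorem}\label{transfer}
Let $0<\kappa<1/4$ and let $\K$ be a set of positive integers. For each $k\in\K$, let $\kappa_k\in(0,\kappa]$ and let $V_k$ be a random variable, independent of $X$, with
\begin{equation}\label{kolm}
\sup_x|P(S_j\le x)-P(V_k\le x)|\le\kappa_k^6,\qquad j=k-1,\,k.
\end{equation}
Choose $v_k$ with $P(V_k>v_k)\le\kappa_k\le P(V_k\ge v_k)$, and set
\begin{equation}\label{Gk}
G_k=\begin{cases}P(V_k\ge\ez k),&\text{if }P(V_k\ge\ez k)>\kappa_k^5,\\
kP\big(X+(V_k\wedge v_k)\ge\ez k\big),&\text{otherwise.}\end{cases}
\end{equation}
Then, for all $n\ge0$ and $\ez\in\mathbb R$,
\[
E\big[\,|\rho_{Z_n}-G_{Z_n}|;\,Z_n\in\K\big]\le C\sqrt\kappa\,P_n(\ez).
\]
\end{theorem}

In particular, suppose that \eqref{kolm} holds for all large $k$ with $\kappa_k\to0$. Then, for every sequence $K_n\to\infty$,
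\begin{equation}\label{equiv}
E[\rho_{Z_n};Z_n<K_n]+E[G_{Z_n};Z_n\ge K_n]=(1+o(1))P_n(\ez)\quad\text{uniformly in }\ez\in\mathbb R.
\end{equation}
If $K_n$ grows slowly, the first term is equivalent to $p_1^n\sum_{k<K_n}q_k\rho_k$. Corollary \ref{mean}(i) below shows that it cannot be omitted in general.

When $S_k$ is concentrated well below $\ez k$, the one-jump term takes its familiar form, however irregular $\Fb$ may be.

\begin{theorem}\label{jump}
For every $\eta>0$ there is $\delta>0$, depending only on $\eta$ and the offspring law, with the following property. Let the law of $X$ and $\ez\in\mathbb R$ be arbitrary, let $n\ge1/\delta$, and let $\K$ be a set of integers $k\ge1/\delta$. Suppose that for each $k\in\K$ there is a number $a_k$ such that
\[
t_k:=\ez k-a_k>0,\qquad|\ez|\le\delta t_k,\qquad P(|S_k-a_k|>\delta t_k)\le\delta .
\]
Then $E\big[\,|\rho_{Z_n}-Z_n\Fb(t_{Z_n})|;\,Z_n\in\K\big]\le\eta P_n(\ez)$.
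\end{theorem}

We now turn to the stable domain. Put $z_k=(\ez k-a(k))/b(k)$.

\begin{theorem}\label{stable}
Suppose that Assumption S holds.
\begin{enumerate}
\item[(i)] Suppose that $\alpha\ge1$ or $p_+>0$. Let $A_k\to\infty$ so slowly that $P(S_k\ge a(k)+zb(k))\sim P(U\ge z)$ uniformly in $z\le A_k$. Then \eqref{equiv} holds with
\[
G_k=\begin{cases}P(U\ge z_k),&z_k\le A_k,\\ k\Fb(\ez k-a(k)),&z_k>A_k.\end{cases}
\]
\item[(ii)] If $\alpha<1$ and $p_+=0$, then \eqref{equiv} holds with $G_k$ given by \eqref{Gk}, where $V_k=b(k)U$ and $\kappa_k\to0$ sufficiently slowly.
\end{enumerate}
\end{theorem}

For a regularly varying right tail the expectation in \eqref{equiv} can be evaluated. Suppose that $\Fb$ is regularly varying of index $-\beta$. Given $(\ez_n)$, put
\[
J_n(j)=\begin{cases}E[W^{1-\beta}]\,c_n\Fb(\ez_nc_n),&\beta<1+\gamma,\\[2pt]
\Lambda\sum_{i=j}^np_1^{n-i}c_i\Fb(\ez_nc_i),&\beta=1+\gamma,\end{cases}
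\qquad\text{where }\Lambda=\int_1^mu^{-\gamma}\,\nu(du).
\]
Under Assumption S, put also $\zeta_n=(\ez_nc_n-a(c_n))/b(c_n)$.

\begin{theorem}\label{closed}
Suppose that Assumption S holds and that $\Fb$ is regularly varying of index $-\beta$.
\begin{enumerate}
\item[(i)] Let $\alpha\ne1$, $\ez_n\to\infty$ and $\zeta_n\to\infty$. Then $P_n(\ez_n)\sim J_n(0)$ if $\beta\le1+\gamma$, and $P_n(\ez_n)\sim p_1^n\Fb(\ez_n)\sum_kq_kk^{1-\beta}$ if $\beta>1+\gamma$.

\item[(ii)] Let $\alpha>1$, $\ez_n\to0$ and $\zeta_n\to\infty$. Choose $l_n\to\infty$ with $\ez_nl_n\sim b(l_n)$, define $j_n$ by $c_{j_n}\le l_n<c_{j_n+1}$, and put
\[
B_n=p_1^{n-j_n}\int_0^\infty P\big(U\ge(uc_{j_n}/l_n)^{1-1/\alpha}\big)\,\nu(du).
\]
Then
\[
P_n(\ez_n)\sim\begin{cases}
J_n(j_n),&\beta\le1+\gamma,\ p_+>0,\\
B_n+J_n(j_n),&\beta\le1+\gamma,\ p_+=0,\\
B_n,&\beta>1+\gamma.\end{cases}
\]

\item[(iii)] Let $\alpha=1$, $p_+>0$ and $\zeta_n\to\infty$. Then $P_n(\ez_n)\sim c_n\Fb(\ez_nc_n-a(c_n))$.

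\item[(iv)] Let $\alpha<1$, $p_+=0$, $\beta<\alpha(1+\gamma)$, $\ez_n\ge0$ and $\zeta_n\to y\in[0,\infty)$. Then
\[
P_n(\ez_n)\sim c_n\Fb(b(c_n))\,E\big[W(yW+W^{1/\alpha}|U|)^{-\beta}\big].
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The formulas are insensitive to a rescaling of $c_n$, provided that $W$ and $\nu$ are rescaled with it. If $E[Z_1\log Z_1]<\infty$, we may therefore take $c_n=m^n$. The density of $W$ is then $u^{\gamma-1}(\mathcal V(u)+o(1))$ as $u\downarrow0$, where $\mathcal V$ is continuous and $\mathcal V(mu)=\mathcal V(u)$ \cite{BB93}. The measures $p_1^{-r}P(m^rW\in\cdot)$ have Laplace transforms $p_1^{-r}f_r(\phi)$, so they converge to $\nu$. Hence $\nu(du)=u^{\gamma-1}\mathcal V(u)\,du$ and
\[
B_n=\Big(\frac{l_n}{m^n}\Big)^{\gamma}\int_0^\infty\mathcal V(l_nu)\,u^{\gamma-1}P(U\ge u^{1-1/\alpha})\,du .
\]
Replacing $\mathcal V$ by its minimum and its maximum gives the two bounds of \cite[Theorem 1.6]{He16}, and (i) contains \cite[Theorem 1.5]{He16}. The constant $\Lambda$ likewise replaces the two bounds given there for $\beta=1+\gamma$. In (iv) the limit law enters the one-jump term itself.
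\end{remark}

For deviations of constant size, a finite mean is all that is needed.

\begin{corollary}\label{mean}
Let $EX=0$ and $\ez>0$.
\begin{enumerate}
\item[(i)] If $\sum_kkq_k\Fb(k)<\infty$, then $p_1^{-n}P_n(\ez)\to\sum_kq_k\rho_k<\infty$.
\item[(ii)] Otherwise, $P_n(\ez_n)\sim E[Z_n\Fb(\ez_nZ_n)]$ whenever $\ez_n\to\ez$. If moreover $\Fb$ is regularly varying of index $-\beta$, then $\beta\le1+\gamma$ and $P_n(\ez_n)\sim J_n(0)$.
\end{enumerate}
If $E[Z_1\log Z_1]<\infty$, case (i) occurs exactly when $E[(X^+)^{1+\gamma}]<\infty$.
\end{corollary}

Taking $X$ distributed as $\pm(Z_1-m)$ gives the exact rates for the Lotka--Nagaev estimator for every offspring law satisfying \eqref{standing}. For example, if $P(Z_1>x)\sim x^{-1}(\log x)^{-s}$ with $s>1$, then
\[
P(Z_{n+1}/Z_n-m\ge\ez)\sim\ez^{-1}(n\log m)^{-s}.
\]
Here $E[Z_1\log Z_1]=\infty$ when $s\le2$.

\begin{remark}
We do not treat the B\"ottcher case $p_0=p_1=0$, and Theorem \ref{order} is false there. Indeed, for symmetric $X=\pm1$ and $\ez=1/2$ we have $H(t)=0$ for large $t$. Since $Z_n\ge2^n$, this gives $\Hn=0<P_n(\ez)$ for large $n$.
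\end{remark}

\section{Preliminaries}\label{secPre}

\subsection{Truncation inequalities}

Put $Y_i=X_i-\ez$, $T_k=Y_1+\dots+Y_k$ and $Y_k^*=\max_{i\le k}Y_i$, so that $\rho_k=P(T_k\ge0)$. The function $\varphi$ is continuous and tends to $1$ at infinity. Thus $x_t$ is finite and nondecreasing in $t$, and $\varphi(x_t)\le e^{-1/t}$ when $x_t>0$. Define
\[
h(t)=H(t)/t\quad(t\ge1),\qquad h(t)=e^2\rho_1\quad(0<t<1).
\]
If $x_1>0$, then $h(1)\le\rho_1$. If $x_1=0$, then $\varphi>e^{-1}$ everywhere, and letting $x\downarrow0$ gives $e\rho_1\ge e^{-1}$. In both cases $h(1)\le e^2\rho_1$, so \emph{$h$ is nonincreasing on $(0,\infty)$}.

Let $\Delta_t=(x_t,\infty)$ if $t\ge1$ and $x_t>0$, and let $\Delta_t=[0,\infty)$ otherwise. These sets shrink as $t$ grows. The definitions give
\begin{equation}\label{Dh}
\min\{1,kP(Y\in\Delta_t)\}\le kh(t),\qquad0<t\le k.
\end{equation}

\begin{lemma}\label{upper}
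For all integers $k\ge1$ and $r\ge0$,
\[
P\big(T_k\ge0,\ Y_k^*\notin\Delta_{k2^{-r}}\big)\le e^2\sum_{i\ge r}e^{-2^i}\,kh(k2^{-i-1}).
\]
\end{lemma}

\begin{proof}
If $T_k\ge0$, then $Y_k^*\in\Delta_t$ for all $t<1$. So the event is covered by the events
\[
E_i=\{T_k\ge0,\ Y_k^*\in\Delta_{t/2}\setminus\Delta_t\},\qquad t=k2^{-i},\quad i\ge r.
\]
Such an event is empty unless $t\ge1$ and $x_t>0$. In that case $\prod_{l\le k}e^{(Y_l\wedge x_t)/x_t}\ge1$ on $E_i$, and hence $P(E_i)\le\varphi(x_t)^k\le e^{-2^i}$. Singling out a summand that lies in $\Delta_{t/2}$, we also get
\[
P(E_i)\le ekP(Y\in\Delta_{t/2})\,\varphi(x_t)^{k-1}\le e^2kP(Y\in\Delta_{t/2})\,e^{-2^i}.
\]
Take the smaller of the two bounds and apply \eqref{Dh}.
\end{proof}

We shall use Montgomery-Smith's inequality \cite{MS93}; see also \cite[Theorem 1.1.5]{PG99}. It states that the partial sums $R_i$ of any i.i.d.\ sequence satisfy
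\begin{equation}\label{MS}
P\Big(\max_{i\le k}|R_i|>u\Big)\le9P(|R_k|>u/30),\qquad u>0.
\end{equation}

\begin{lemma}\label{lower}
For all $k\ge1$ and $y\in\mathbb R$,
\begin{equation}\label{second}
\rho_k\ge\tfrac12P(T_{k-1}\ge-y)^2\min\{1,kP(Y\ge y)\}.
\end{equation}
Moreover, there is an absolute constant $\lambda_0\in(0,1)$ such that $\rho_k\ge\frac12\lambda_0^2\,kh(k/\lambda_0)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $N$ count the indices $i\le k$ with $Y_i\ge y$ and $T_k-Y_i\ge-y$, and let $g=kP(Y\ge y)$. Then $EN=gP(T_{k-1}\ge-y)$ and $EN^2\le g+g^2$. Since $\rho_k\ge P(N>0)$, the Cauchy--Schwarz inequality gives \eqref{second}.

We claim that, for a small absolute constant $\lambda_0$,
\begin{equation}\label{claim}
P(T_j\ge-x_t)\ge\lambda_0,\qquad0\le j\le\lambda_0t .
\end{equation}
Suppose that this fails for some $j$, necessarily $j\ge1$. Let $T^*=\max_{i\le j}|T_i|$, and let $x$ be the least $u\ge0$ with $P(T^*>u)\le e^{-5}$. Since $P(T^*>x_t)>1-\lambda_0$, we have $x>x_t$. Therefore
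\begin{equation}\label{contra}
\varphi(x)^j>e^{-j/t}\ge e^{-\lambda_0}.
\end{equation}

Let $\tilde T_i\le T_i$ be the walk with steps $Y_i\wedge x$. It overshoots any positive level by at most $x$. The strong Markov property thus gives $P(\max_{i\le j}\tilde T_i>(2r-1)x)\le e^{-5r}$ for $r\ge1$, and so
\[
Ee^{2\tilde T_j/x}\le\sum_{r\ge0}e^{2(2r+1)-5r}<12 .
\]
On the other hand, $P(T^*>x/2)>e^{-5}$ and $P(T_j\ge0)<\lambda_0$. By \eqref{MS} this yields $P(T_j<-x/60)\ge e^{-5}/9-\lambda_0$. Splitting according to the sign of $T_j$, and using Cauchy--Schwarz on $\{T_j\ge0\}$, we obtain
\[
\varphi(x)^j=Ee^{\tilde T_j/x}\le1-(1-e^{-1/60})(e^{-5}/9-\lambda_0)+\sqrt{12\lambda_0}.
\]
For small $\lambda_0$ this contradicts \eqref{contra}, and \eqref{claim} follows.

Now take $t=k/\lambda_0$. If $x_t=0$, then \eqref{claim} gives $\rho_k\ge\lambda_0=kh(t)$. If $x_t>0$, combine \eqref{claim} with \eqref{second} for $y=x_t$.
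\end{proof}

\subsection{Truncated and harmonic moments}

The growth properties of $c_n$ give, for every $s>0$,
\begin{equation}\label{cn}
C_s^{-1}m^{(1-s)r}\le c_{i+r}/c_i\le m^r,\qquad i,r\ge0 .
\end{equation}
The first lemma is an integral form of the lower deviation results of \cite{FW07}. We include its short proof.

\begin{lemma}\label{tails}
\begin{enumerate}
\item[(i)] We have $P(Z_n\le c_i)\le Cp_1^{n-i}$ for $i\ge0$, and $P(Z_n\ge c_i)\le2/c_{i-n}$ for $i\ge n$. Consequently, for $u\ge1$,
\[
P(Z_n\le c_n/u)\le Cu^{-\gamma},\qquad P(Z_n\ge uc_n)\le Cu^{-1/2}.
\]
\item[(ii)] If $j\to\infty$ and $n-j\to\infty$, then $p_1^{j-n}P(Z_n/c_j\in\cdot)\to\nu$ vaguely on $[0,\infty)$. The measure $\nu$ has no atoms, charges every interval, and satisfies $\nu[0,mu]=m^\gamma\nu[0,u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le n$ we have $Ee^{-Z_n/c_i}=f_{n-i}(e^{-1})\le Q(e^{-1})p_1^{n-i}$. For $i\ge n$ we have $Ee^{-Z_n/c_i}=e^{-1/c_{i-n}}$. Markov's inequality and \eqref{cn} give (i).

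The measure in (ii) has Laplace transform $p_1^{j-n}f_{n-j}(f_j(e^{-\lambda/c_j}))$. This tends to $Q(\phi(\lambda))$, which is the transform of $\nu$. The scaling follows from $Q(\phi(m\lambda))=p_1Q(\phi(\lambda))$. The other two properties are inherited from $W$.
\end{proof}

Put $M_n(x)=E[Z_n;Z_n\le x]$.

\begin{lemma}\label{doubling}
\begin{enumerate}
\item[(i)] For all $n\ge0$, $L\ge1$ and every bounded nonincreasing $g:(0,\infty)\to[0,\infty)$,
\[
E[Z_ng(Z_n/L)]\le CL^D\big(E[Z_ng(Z_n)]+p_1^ng(0+)\big).
\]
\item[(ii)] For every $\eta>0$ there is $\theta>0$ such that, for all $n\ge1/\theta$ and $x\ge1/\theta$,
\[
E[Z_n;\,x\le Z_n\le(1+\theta)x]\le\eta M_n(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi(\lambda)=f_n'(e^{-\lambda})=E[Z_ne^{-\lambda(Z_n-1)}]$. Differentiating $f_n\circ f=f\circ f_n$ gives
\begin{equation}\label{comm}
f_n'(f(s))\,f'(s)=f'(f_n(s))\,f_n'(s).
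\end{equation}
The ratio $\log f(s)/\log s$ exceeds $1$ on $(0,1)$ and tends to $m$ as $s\uparrow1$. So there is $\chi>1$ with $f(s)\le s^\chi$ on $[e^{-1},1]$. Since $p_1\le f'\le m$, \eqref{comm} gives $\psi(\chi\lambda)\ge(p_1/m)\psi(\lambda)$ for $\lambda\le1$. For $\lambda\ge1$ we have $p_1^n\le\psi(\lambda)\le Q'(e^{-1})p_1^n$. Together these show that
\begin{equation}\label{psi}
\psi(\lambda)\le CL^D\psi(L\lambda),\qquad\lambda>0,\ L\ge1 .
\end{equation}

Let $x\ge1$. Clearly $M_n(x)\le e\,\psi(1/x)$. An integer $k>x$ satisfies $k-1>x/2$, so for $R\ge1$,
\[
\psi(R/x)\le M_n(x)+e^{-(R-1)/2}\psi(1/x).
\]
Taking $R$ large and using \eqref{psi}, we get $\psi(1/x)\le CM_n(x)$. A second use of \eqref{psi} yields
\begin{equation}\label{Mdoub}
M_n(Lx)\le CL^DM_n(x),\qquad x\ge1,\ L\ge1 .
\end{equation}

By integrating over level sets, it suffices to prove (i) when $g$ is the indicator of an interval $I$ with left endpoint $0$. The case of unbounded $I$ is trivial. If $1\notin I$, the left side is at most $M_n(L)\le CL^DM_n(1)=CL^Dp_1^n$. Otherwise let $x$ be the largest integer in $I$. Then the left side is at most $M_n(2Lx)\le CL^DM_n(x)$.

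(ii) It suffices to show that $E[Z_n;x\le Z_n\le(1+\theta)x]/M_n(x)\to0$ along any sequence with $n\to\infty$, $x\to\infty$ and $\theta\to0$. Define $j$ by $c_j\le x<c_{j+1}$. Passing to a subsequence, we may assume that $x/c_j$ converges, and that $n-j$ is constant or tends to $\pm\infty$.

If $n-j$ is constant or tends to $+\infty$, a multiple of the law of $Z_n/c_j$ converges vaguely to the law of $m^{n-j}W$ or to $\nu$. Both limits have no atoms and charge every interval. Hence
\[
P(x\le Z_n\le(1+\theta)x)=o\big(P(x/2\le Z_n\le x)\big),
\]
which is enough.

If $n-j\to-\infty$, then $x/c_n\to\infty$ and $f_n(e^{-1/x})\to1$. Now \eqref{comm} gives $\psi(\chi/x)\ge(1-o(1))\psi(1/x)$. Therefore
\[
E[Z_n;x\le Z_n\le2x]\le C\big(\psi(1/x)-\psi(\chi/x)\big)=o(\psi(1/x))=o(M_n(x)).\qedhere
\]
\end{proof}

The last lemma extends the harmonic moment asymptotics of \cite{NV03} and \cite[Section 2.2]{He16}. We use Potter's bounds and the uniform convergence theorem for regularly varying functions \cite[Section 1.5]{BGT87}.

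\begin{lemma}\label{harm}
Let $g$ be positive, nonincreasing and regularly varying of index $-\beta<0$. Let $1\le r_n=o(c_n)$, and let $\ez_nr_n$ be bounded below by a positive constant. Define $j$ by $c_j\le r_n<c_{j+1}$, and put
\[
w_{n,i}=p_1^{n-i}c_i\,g(\ez_nc_i),\qquad\Sigma_n=E[Z_ng(\ez_nZ_n);Z_n\ge r_n].
\]
For $R\ge1$, the part of $\Sigma_n$ with $Z_n\ge Rc_n$ is at most $CR^{-\beta/2}w_{n,n}$. Moreover:
\begin{enumerate}
\item[(i)] If $\beta<1+\gamma$, the part with $Z_n<c_n/R$ is at most $CR^{-c}w_{n,n}$. Also $w_{n,j}=o(w_{n,n})$ and $\Sigma_n\sim E[W^{1-\beta}]\,w_{n,n}$, the expectation being finite.
\item[(ii)] If $\beta=1+\gamma$ and $w_{n,j}=o(\sum_{i=j}^nw_{n,i})$, then $\Sigma_n\sim\Lambda\sum_{i=j}^nw_{n,i}$. The condition on $w_{n,j}$ holds whenever $\ez_nr_n\to\infty$.
\item[(iii)] If $\beta>1+\gamma$, then $\Sigma_n\le Cw_{n,j}$.
\end{enumerate}
The constants may depend on $g$ and on the lower bound for $\ez_nr_n$.
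\end{lemma}

\begin{proof}
By \eqref{cn} and Potter's bounds, for every $s>0$, $i\ge j$ and $r\ge0$,
\begin{equation}\label{wratio}
C_s^{-1}m^{(1+\gamma-\beta-s)r}\le w_{n,i+r}/w_{n,i}\le C_sm^{(1+\gamma-\beta+s)r}.
\end{equation}
Let $\Sigma_{n,i}=E[Z_ng(\ez_nZ_n);c_i\le Z_n<c_{i+1}]$. Lemma \ref{tails}(i) gives
\begin{equation}\label{blocks}
\Sigma_{n,i}\le Cw_{n,i}\quad(j\le i\le n),\qquad
\Sigma_{n,i}\le\frac{Cc_i\,g(\ez_nc_i)}{c_{i-n}}\le Cm^{-\beta(i-n)/2}w_{n,n}\quad(i>n).
\end{equation}
Summing geometric series proves (iii) and both bounds involving $R$. Since $n-j\to\infty$, \eqref{wratio} also gives $w_{n,j}=o(w_{n,n})$ in (i). The part of $\Sigma_n/w_{n,n}$ with $c_n/R\le Z_n<Rc_n$ tends to $E[W^{1-\beta};1/R\le W<R]$. Letting $R\to\infty$ completes (i).

Now let $\beta=1+\gamma$. By Lemma \ref{tails}(ii), $\Sigma_{n,i}/w_{n,i}\to\Lambda$ as $i-j\to\infty$ and $n-i\to\infty$. For fixed $R$, the indices $i\le j+R$ and $i\ge n-R$ contribute $O(w_{n,j}+w_{n,n})$ to $\Sigma_n$ and to $\sum_{i=j}^nw_{n,i}$. Since $w_{n,n-r}/w_{n,n}\to1$ for each fixed $r$, the term $w_{n,n}$ is negligible in this sum. This proves the equivalence. Finally, if $\ez_nr_n\to\infty$, then for each fixed $r$,
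\[
w_{n,j+r}/w_{n,j}\sim(m^rc_j/c_{j+r})^\gamma\ge1,
\]
so $w_{n,j}$ is negligible as well.
\end{proof}

\section{Proofs}\label{secPro}

\subsection{Proof of Theorem \ref{order}}

Recall that $H(k)=kh(k)$ and $h(0+)=e^2\rho_1$. Lemma \ref{doubling}(i) gives
\begin{equation}\label{avg}
E[Z_nh(Z_n/L)]\le CL^D\Hn,\qquad L\ge1 .
\end{equation}
By \eqref{Dh} and Lemma \ref{upper} with $r=0$,
\[
\rho_k\le kh(k)+e^2\sum_{i\ge0}e^{-2^i}kh(k2^{-i-1}).
\]
Averaging over $Z_n$ and using \eqref{avg}, we get $P_n(\ez)\le C\Hn$.

Conversely, $p_1^n\rho_1\le P_n(\ez)$. Apply Lemma \ref{doubling}(i) with $g(t)=h(t/\lambda_0)$ and $L=1/\lambda_0$, and then Lemma \ref{lower}. This gives
\[
E[H(Z_n)]\le C\big(E[Z_nh(Z_n/\lambda_0)]+p_1^n\rho_1\big)\le CP_n(\ez).
\]

Suppose now that $E[Z_1\log Z_1]<\infty$, so that $c_j\asymp m^j$. Then
\begin{equation}\label{Mj}
M_n(m^j)\asymp p_1^{n-j}m^j,\qquad0\le j\le n.
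\end{equation}
The upper bound follows from Lemma \ref{tails}(i). The lower bound follows from $M_n(m^j)\ge p_1^{n-j}M_j(m^j)$ and the convergence of $Z_j/m^j$. Together with $EZ_n=m^n$, \eqref{Mj} shows that
\[
E[Z_ng(Z_n)]\asymp\sum_{j=0}^np_1^{n-j}m^jg(m^j)
\]
whenever $g$ is the indicator of an interval with left endpoint $0$. By integration over level sets, the same holds for $g=h$. \qed

\subsection{Proof of Theorem \ref{transfer}}

We first show that, after averaging, an unlikely deviation requires a large summand.

\begin{lemma}\label{small}
Let $0<\kappa\le1/2$. Suppose that $\rho_k\le\kappa$ and $P(T_{k-1}>-y_k)\le\kappa$ for all $k\in\K$, where the $y_k$ are real numbers. Put $\sigma_k=P(T_k\ge0,\,Y_k^*<y_k)$. Then
\[
E[\sigma_{Z_n};Z_n\in\K]\le C\sqrt\kappa\,P_n(\ez).
\]
\end{lemma}

\begin{proof}
Let $L=2^r$ be the least power of $2$ with $L\ge2\log(1/\kappa)$. If $T_k\ge0$ and $Y_i<y_k$, then $T_k-Y_i>-y_k$. Hence, by \eqref{Dh},
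\[
P\big(T_k\ge0,\,Y_k^*<y_k,\,Y_k^*\in\Delta_{k/L}\big)\le\min\{\rho_k,\ \kappa kP(Y\in\Delta_{k/L})\}\le\kappa\,kh(k/L).
\]
The rest of $\sigma_k$ is bounded by Lemma \ref{upper}. By \eqref{avg} and Theorem \ref{order},
\[
E[\sigma_{Z_n};Z_n\in\K]\le C\Big(\kappa L^D+\sum_{i\ge r}e^{-2^i}2^{iD}\Big)P_n(\ez)\le C\big(\kappa L^D+e^{-L/2}\big)P_n(\ez).
\]
The last factor in parentheses is at most $C\sqrt\kappa$.
\end{proof}

We now prove the theorem. Fix $k\in\K$. If $P(V_k\ge\ez k)>\kappa_k^5$, then $|\rho_k-G_k|\le\kappa_kG_k$, and so $|\rho_k-G_k|\le2\kappa\rho_k$.

Otherwise $\rho_k\le2\kappa_k^5$. Put $y_k=\ez(k-1)-v_k$ and $g=kP(Y\ge y_k)$. By \eqref{kolm},
\[
P(T_{k-1}>-y_k)\le2\kappa_k,\qquad P(T_{k-1}\ge-y_k)\ge\kappa_k/2 .
\]
Thus \eqref{second} gives $\rho_k\ge\kappa_k^2\min\{1,g\}/8$. As $2\kappa_k^5<\kappa_k^2/8$, it follows that
\[
g\le8\kappa_k^{-2}\rho_k\le16\kappa_k^3 .
\]
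By Bonferroni's inequalities, $\rho_k-\sigma_k=P(T_k\ge0,Y_k^*\ge y_k)$ differs by at most $g^2\le128\kappa\rho_k$ from
\[
kP(Y_k\ge y_k,\,T_k\ge0)=kP\big(X_k\ge\ez k-v_k,\ X_k+S_{k-1}\ge\ez k\big).
\]
Replacing $S_{k-1}$ by $V_k$ turns the right side into $G_k$. Conditioning on $X_k$ shows that this changes it by at most $g\kappa_k^6\le8\kappa\rho_k$. Hence $|\rho_k-G_k|\le\sigma_k+136\kappa\rho_k$. Average over $Z_n$ and apply Lemma \ref{small} with $2\kappa$ in place of $\kappa$. \qed

\subsection{Proof of Theorem \ref{jump}}

Fix $\eta'>0$. By Lemma \ref{doubling}(ii), there is $\theta\in(0,1/10]$ such that
\begin{equation}\label{thin}
E[Z_n;\,x\le Z_n\le(1+5\theta)x]\le\eta'M_n(x),\qquad n,x\ge1/\theta.
\end{equation}
Let $\delta\le\theta/100$.

\smallskip
\emph{Step 1: reduction to a window around $t_k$.} For $k\in\K$ let
\[
\Omega_k=\{|T_i+it_k/k|\le30\delta t_k\text{ for all }i\le k\}.
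\]
Since $T_k+t_k=S_k-a_k$, inequality \eqref{MS} gives $P(\Omega_k)\ge1-9\delta$. On $\Omega_k$ we have $Y_k^*\le60\delta t_k$ and $|T_{k-1}+t_k|\le31\delta t_k$. The first of these bounds implies
\begin{equation}\label{onek}
kP(Y>60\delta t_k)\le-\log(1-9\delta)\le1 .
\end{equation}
Put $g_k^-=kP(Y>(1+\theta)t_k)$ and $g_k^+=kP(Y\ge(1-\theta)t_k)$. Since $|\ez|\le\delta t_k$, we have $g_k^-\le k\Fb(t_k)\le g_k^+$.

For $i\le k$, consider the event that $Y_i>(1+\theta)t_k$, while the other summands are at most $60\delta t_k$ and have sum at least $-(1+\theta)t_k$. These $k$ events are disjoint and imply $T_k\ge0$. Hence $\rho_k\ge(1-9\delta)g_k^-$. In the other direction, $\rho_k\le g_k^++\sigma_k$, where $\sigma_k$ is defined with $y_k=(1-\theta)t_k$. Therefore
\[
|\rho_k-k\Fb(t_k)|\le10\delta\rho_k+\sigma_k+kP(|Y-t_k|\le\theta t_k).
\]
Lemma \ref{small} applies with $\kappa=9\delta$, so the first two terms contribute at most $C\sqrt\delta P_n(\ez)$. The third contributes
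\[
\Gamma=\int E[Z_n;Z_n\in\K(y)]\,P(Y\in dy),\qquad\text{where }\K(y)=\{k\in\K:|y-t_k|\le\theta t_k\}.
\]

\emph{Step 2: each set $\K(y)$ is short.} Let $k<k'$ belong to $\K(y)$. Then $t_k/t_{k'}\ge1-2\theta$. The events $\Omega_k$ and $\Omega_{k'}$ intersect. Comparing the two estimates for $T_k$ gives $|t_k-kt_{k'}/k'|\le30\delta(t_k+t_{k'})$, and so
\[
k/k'\ge(1-30\delta)(1-2\theta)-30\delta\ge1-3\theta .
\]
Let $k(y)=\min\K(y)$, with $k(y)=0$ if the set is empty. We have shown that $\K(y)\subset[k(y),(1+5\theta)k(y)]$. By \eqref{thin},
\begin{equation}\label{Gam}
\Gamma\le\eta'E[M_n(k(Y))]=\eta'\sum_{j\ge1}jP(Z_n=j)\,P(k(Y)\ge j).
\end{equation}

\emph{Step 3: comparison with $h$.} Let $k\in\K$ and $x\ge\frac34t_k$. On $\Omega_k$ no summand exceeds $x$, so
\[
\varphi(x)^k\ge(1-9\delta)e^{-\frac43(1+30\delta)}>e^{-2}.
\]
Hence $x_{k/2}<\frac34t_k$. Together with \eqref{onek}, this gives $P(Y\ge\frac34t_k)\le h(k/2)$.

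If $k(Y)\ge j$, then $Y\ge\frac34t_k$ for some $k\in\K$ with $k\ge j$. These events are nested and $h$ is nonincreasing, so $P(k(Y)\ge j)\le h(j/2)$. Now \eqref{Gam}, \eqref{avg} and Theorem \ref{order} give $\Gamma\le C\eta'P_n(\ez)$. It remains to choose first $\eta'$ and then $\delta$ small. \qed

\subsection{Proofs of Theorems \ref{stable} and \ref{closed}}\label{secSt}

\noindent\textbf{Proof of Theorem \ref{stable}.}
The law of $U$ is continuous, so the convergence to it holds in Kolmogorov distance. In (i) we also have $P(U\ge z)>0$ for all $z$, so a sequence $A_k$ as in the statement exists. If $z_k\le A_k$, then $|\rho_k-G_k|\le o(1)\rho_k$ as $k\to\infty$, uniformly in $\ez$.

If $z_k>A_k$, put $a_k=a(k)$, so that $t_k>A_kb(k)$. Since $|a(k)|\le kb(k)$, we have $|\ez|\le t_k/k+b(k)$. Thus, for any $\delta>0$, the hypotheses of Theorem \ref{jump} hold for all such $k$ beyond a bound independent of $\ez$. This proves (i).

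In (ii), both $S_{k-1}/b(k)$ and $S_k/b(k)$ converge to $U$. So \eqref{kolm} holds with some $\kappa_k\to0$, and Theorem \ref{transfer} applies. \qed

\medskip
In the proof of Theorem \ref{closed} we write $P_n=P_n(\ez_n)$, and we apply Lemma \ref{harm} with $g=\Fb$ unless stated otherwise. We use the standard fact \cite{FKZ13} that, for regularly varying $\Fb$ and fixed $k$,
\begin{equation}\label{subexp}
P(S_k\ge x)\sim k\Fb(x),\qquad x\to\infty .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{closed}(i).}
We first show that $P_n\sim\Sigma_n:=E[Z_n\Fb(\ez_nZ_n)]$. Bounded values of $k$ are handled by \eqref{subexp}. If $\alpha>1$, the law of large numbers shows that Theorem \ref{jump}, with $a_k=0$, covers all other $k$.

Let $\alpha<1$ and fix $R\ge1$. Since $b(k)/k$ is regularly varying of positive index and $\zeta_n\to\infty$, we have $\inf_{k\le Rc_n}\ez_nk/b(k)\to\infty$. So Theorem \ref{jump} covers all large $k\le Rc_n$. For $k>Rc_n$ we distinguish two cases.

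If $p_+>0$, then $\beta=\alpha<1$. Markov's inequality and Karamata's theorem give
\[
\rho_k\le kE\min\{X^+/(\ez_nk),1\}\le Ck\Fb(\ez_nk).
\]
If $p_+=0$, apply Theorem \ref{transfer} with $V_k=b(k)U<0$. Then $v_k<0$ and $G_k\le k\Fb(\ez_nk)$.

In both cases Lemma \ref{harm} shows that the values $k>Rc_n$ contribute at most $CR^{-\beta/2}w_{n,n}+o(P_n)$ to $P_n$ and to $\Sigma_n$. Also $w_{n,n}\le C\Sigma_n$, because $P(c_n/2\le Z_n\le c_n)$ has a positive limit. Letting $R\to\infty$ gives $P_n\sim\Sigma_n$.

For $\beta\le1+\gamma$, conclude by Lemma \ref{harm} with $r_n=1$. Let $\beta>1+\gamma$ and fix $r$. The part of $\Sigma_n$ with $Z_n<c_r$ is equivalent to $p_1^n\Fb(\ez_n)\sum_{k<c_r}q_kk^{1-\beta}$. By Lemma \ref{harm}(iii) and \eqref{wratio}, the rest is at most $Cw_{n,r}\le Cm^{-cr}p_1^n\Fb(\ez_n)$. Let $r\to\infty$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{closed}(ii).}
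Since $\zeta_n\to\infty$, we have $l_n=o(c_n)$. Passing to a subsequence, we may assume that $l_n/c_{j_n}\to\xi\in[1,m]$. If $k/l_n\to u>0$, then $\rho_k\to P(U\ge u^{1-1/\alpha})$. Lemma \ref{tails}(ii) therefore gives, for fixed $A\ge1$,
\[
p_1^{j_n-n}E[\rho_{Z_n};Z_n<Al_n]\to I(A):=\int_0^{A\xi}P\big(U\ge(u/\xi)^{1-1/\alpha}\big)\,\nu(du)>0 .
\]
For large $n$ and all $k\ge Al_n$ we have $\ez_nk/b(k)\ge\frac12A^{1-1/\alpha}$. Put $\Sigma_n=E[Z_n\Fb(\ez_nZ_n);Z_n\ge Al_n]$. By Theorem \ref{jump} with $a_k=0$,
\begin{equation}\label{split}
\big|P_n-(I(A)+o(1))\,p_1^{n-j_n}-\Sigma_n\big|\le\eta_AP_n
\end{equation}
for large $n$, where $\eta_A\to0$ as $A\to\infty$.

Recall that $\nu[0,u]\le Cu^\gamma$, and that $\beta=\alpha$ when $p_+>0$. If $p_+=0$ or $\beta>1+\gamma$, the tail bounds for $U$ thus give $I(\infty)<\infty$ and $B_n\sim I(\infty)p_1^{n-j_n}$. Note also that
\begin{equation}\label{wj}
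w_{n,j_n}\asymp p_1^{n-j_n}\,l_n\Fb(b(l_n))=(p_++o(1))\,p_1^{n-j_n}.
\end{equation}

If $\beta>1+\gamma$, then Lemma \ref{harm}(iii), \eqref{wratio} and \eqref{wj} give $\Sigma_n\le CA^{-c}p_1^{n-j_n}$. Suppose that $\beta\le1+\gamma$. Since $\ez_nl_n\to\infty$, Lemma \ref{harm} gives $w_{n,j_n}=o(J_n(j_n))$ and $\Sigma_n\sim J_n(j_n)$ for each fixed $A$. If moreover $p_+>0$, then \eqref{wj} shows that $p_1^{n-j_n}=o(J_n(j_n))$. In each case, let $n\to\infty$ and then $A\to\infty$ in \eqref{split}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{closed}(iii).}
Here $\beta=1$. Put $\tau_n=\ez_n-\mu(b(c_n))=\zeta_nb(c_n)/c_n$. Let $d=\max\{4,2/\gamma\}$, and let $I_n$ be the set of integers $k\ge1$ with $\zeta_n^{-d}\le k/c_n\le\zeta_n^d$. By Lemma \ref{tails}(i), $P(Z_n\notin I_n)\le C\zeta_n^{-2}$. This is negligible, since Potter's bounds and $p_+>0$ give $c_n\Fb(\tau_nc_n)\ge c\zeta_n^{-3/2}$.

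We have $|\mu(y')-\mu(y)|\le\int_y^{y'}P(|X|>u)\,du$ for $y<y'$. The functions $uP(|X|>u)$ and $b(u)/u$ are slowly varying. Potter's bounds with a small exponent therefore give, uniformly in $k\in I_n$,
\[
|\mu(b(k))-\mu(b(c_n))|+\frac{b(k)}k\le C\zeta_n^{1/2}\,\frac{b(c_n)}{c_n}=o(\tau_n).
\]
So $t_k=\ez_nk-a(k)$ satisfies $t_k\sim\tau_nk$ and $t_k/b(k)\to\infty$, uniformly on $I_n$. As before, $|\ez_n|\le t_k/k+b(k)$. Using Theorem \ref{jump} for large $k$ and \eqref{subexp} for bounded $k$, we obtain
\[
E[\rho_{Z_n};Z_n\in I_n]=(1+o(1))\,E[Z_n\Fb(\tau_nZ_n);Z_n\in I_n]+o(P_n).
\]
Apply Lemma \ref{harm}(i) with $\tau_n$ in place of $\ez_n$ and $r_n=\min I_n$. It shows that the expectation on the right is equivalent to $c_n\Fb(\tau_nc_n)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{closed}(iv).}
Apply Theorem \ref{transfer} with $V_k=b(k)U$, $\kappa_k\to0$ and $\K=\{k\ge K\}$, where $K$ is large. Since $U<0\le\ez_n$,
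\[
G_k=kP\big(X\ge\ez_nk+b(k)|U\wedge u_k|\big),\qquad\text{where }u_k=v_k/b(k)\text{ and }P(U>u_k)\to0 .
\]
Potter's bounds give $P(X\ge b(k)v)\le C\Fb(b(k))(1+v^{-\beta-1})$ for all $v>0$, and $E|U|^{-\beta-1}<\infty$. Hence $G_k\le Ck\Fb(b(k))$. By dominated convergence,
\[
\frac{G_k}{c_n\Fb(b(c_n))}\to uE\big[(yu+u^{1/\alpha}|U|)^{-\beta}\big]\qquad\text{when }k/c_n\to u>0 .
\]
The function $g=\Fb\circ b$ has index $-\beta/\alpha$, and $\beta/\alpha<1+\gamma$. Apply Lemma \ref{harm}(i) to $g$, with both $\ez_n$ and $r_n$ replaced by $1$. It shows that $P(Z_n<K)=O(p_1^n)$ is negligible. It also shows that the values of $Z_n$ outside $[c_n/R,Rc_n]$ are negligible as $R\to\infty$. The claim now follows from $Z_n/c_n\to W$ on letting $K\to\infty$. \qed

\subsection{Proof of Corollary \ref{mean}}\label{secCo}

Divide Lemma \ref{doubling}(i) by $p_1^n$ and let $n\to\infty$. This shows that the convergence of $\sum_kkq_k\Fb(\ez k)$ does not depend on $\ez>0$.

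Let $\ez_n\to\ez$ and $0<\eta<1$. By the law of large numbers and Theorem \ref{jump} with $a_k=0$, there is $K$ such that, for large $n$,
\begin{equation}\label{fin}
\big|P_n(\ez_n)-E[Z_n\Fb(\ez_nZ_n)]\big|\le\eta P_n(\ez_n)+KP(Z_n<K).
\end{equation}
The last term is $O(p_1^n)$. In case (i), \eqref{fin} shows that $p_1^{-n}P_n(\ez)$ is bounded. By monotone convergence its limit is $\sum_kq_k\rho_k$. In case (ii), monotone convergence gives $p_1^{-n}E[Z_n\Fb(2\ez Z_n)]\to\infty$. So the last term in \eqref{fin} is negligible, which proves the first equivalence.

Suppose in case (ii) that $\Fb$ is regularly varying, and apply Lemma \ref{harm} with $r_n=1$. We have $w_{n,0}=O(p_1^n)=o(\Sigma_n)$, which excludes $\beta>1+\gamma$. By \eqref{blocks}, $\Sigma_n\le C\sum_{i\le n}w_{n,i}$, so the condition in Lemma \ref{harm}(ii) holds. Hence $\Sigma_n\sim J_n(0)$.

Finally, suppose that $E[Z_1\log Z_1]<\infty$. Letting $n\to\infty$ in \eqref{Mj} gives $\sum_{k\le x}kq_k\asymp x^{1+\gamma}$ for $x\ge1$. Since $\sum_kkq_k\Fb(k)=E\big[\sum_{k<X}kq_k\big]$, the series converges exactly when $E[(X^+)^{1+\gamma}]<\infty$. \qed

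\end{document}
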